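\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Determination of hyperovals by lines through four points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of $2$, let $f(X)\in\F_q[X]$ satisfy $1<\deg(f)\le q^{1/4}$, and let $\cS_f\subset\bP^2(\F_q)$ consist of the graph of $f(X)$ together with $(1:0:0)$ and $(0:1:0)$. We show that $\cS_f$ is a hyperoval as soon as four of its points lie on no line meeting $\cS_f$ three or more times. Ding and Zieve obtained this conclusion from $5+\log_3(\deg f)$ such points, which had to include both infinite points. Four is best possible, and we determine every $f(X)$ for which there are exactly three such points: up to linear changes of variable these are certain monomials, one polynomial of degree $6$, and one of degree $12$.
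\end{abstract}

\maketitle

\section{Introduction}

A \emph{hyperoval} is a $(q+2)$-element subset of $\bP^2(\F_q)$ which meets every line in at most two points. If $\cS$ is any $(q+2)$-element subset of $\bP^2(\F_q)$, then a point $P\in\cS$ is an \emph{internal nucleus} of $\cS$ if no line through $P$ contains two further points of $\cS$. Thus $\cS$ is a hyperoval just when all of its points are internal nuclei. Bichara and Korchm\'aros \cite{BK} showed that there are at most two internal nuclei when $q$ is odd, and that for even $q$ a set with more than $q/2$ internal nuclei is a hyperoval.

Ding and Zieve \cite{DZ} discovered that far fewer internal nuclei suffice when $\cS$ comes from a polynomial of low degree. In this paper we find the exact number needed, and we classify the extremal sets. We keep the notation of \cite{DZ}.

\begin{defn}
For $f(X)\in\F_q[X]$ and $a\in\F_q$, put
\[
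\cS_f:=\{(c:f(c):1):c\in\F_q\}\cup\{(1:0:0),(0:1:0)\}
\]
and $g_a(X):=(f(X+a)-f(a))/X$. A polynomial is \emph{equivalent} to $f(X)$ if it equals $\rho\circ f\circ\eta$ for some degree-one $\rho,\eta\in\F_q[X]$.
\end{defn}

Every $(q+2)$-set with an internal nucleus becomes some $\cS_f$ after a change of coordinates \cite[Lemma~2.1]{DZ}. The sets attached to equivalent polynomials differ by a projectivity fixing both infinite points. The following is our main result.

\begin{thm}\label{main}
Let $q=2^k$, and let $f(X)\in\F_q[X]$ have degree $n$ with $1<n\le q^{1/4}$. Let $\cT$ be any subset of $\cS_f$ containing at least three points other than $(0:1:0)$. Then the following are equivalent:
\begin{enumerate}
\item every point of $\cT$ is an internal nucleus of $\cS_f$;
\item $\cS_f$ is a hyperoval;
\item $f(X)$ is equivalent to $X^n$, and either $n=6$ with $k$ odd, or $n=2^\ell$ with $\gcd(k,\ell)=1$.
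\end{enumerate}
\end{thm}

The implication from (3) to (2) is due to Segre \cite{Segre1,Segre2}. Its converse was proved for $n<\frac12q^{1/4}$ by Caullery and Schmidt \cite{CS}, after work on monomials in \cite{HM,Z}. Ding and Zieve \cite[Thm.~1.2]{DZ} proved the equivalence of all three conditions for $n\le q^{1/4}$, assuming that $\cT$ contains both infinite points and at least $3+\log_3(n)$ finite points. Theorem~\ref{main} replaces $3+\log_3(n)$ by $2$, and it allows $(1:0:0)$ to be exchanged for a third finite point. Moreover, the logarithmic bound in \cite{DZ} depends on the classification of finite simple groups, which we do not use.

Theorem~\ref{main} follows from the next result, which also shows that the number of points cannot be lowered, whether or not $\cT$ contains $(1:0:0)$.

\begin{thm}\label{class}
Let $q=2^k$, and let $f(X)\in\F_q[X]$ have degree $n$ with $1<n\le q^{1/4}$. Then $\cS_f$ has at least three internal nuclei if and only if $f(X)$ is equivalent to one of the following:
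\begin{enumerate}
\item $X^6$ with $k$ odd, or $X^{2^\ell}$ with $\gcd(k,\ell)=1$;
\item $X^n$, where $\gcd(n(n-1),q-1)=1$ and $n$ is neither $6$ nor a power of $2$;
\item $f_6(X):=X^6+X^5+X^4+X^3+X^2$, with $k$ odd;
\item $f_{12}(X):=X^{12}+X^{10}+X^6+X^4+X^2$, with $5\nmid k$.
\end{enumerate}
The polynomials in \emph{(1)} yield hyperovals. The others yield exactly three internal nuclei, namely $(0:1:0)$, $(0:0:1)$, and a third which is $(1:0:0)$ in \emph{(2)} and $(1:1:1)$ in \emph{(3)} and \emph{(4)}.
\end{thm}

We deduce Theorem~\ref{class} from two results about exceptional polynomials (see Definition~\ref{EP}), which hold with no bound on the degree.

\begin{thm}\label{one}
Let $q$ be even, and let $g(X)\in\F_q[X]$ be monic. If both $g(X)$ and $Xg(X)$ are exceptional, then $g(X)$ is either a power of $X$ or a Dickson polynomial $D_5(X,b)$ with $b\in\F_q$.
\end{thm}

\begin{thm}\label{two}
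Let $q$ be even, and let $f(X)\in\F_q[X]$ be monic of degree $n>1$ with $f(0)=0$. If $g_0(X)$ and $g_1(X)$ are exceptional and $g_0(0)=g_1(0)=0$, then $f(X)$ is one of $X^{2^\ell}$, $XD_5(X,b)$ with $b\in\F_q$, $f_6(X)$, or $f_{12}(X)$.
\end{thm}

From \cite{DZ} (see also \cite{Z}) we take the idea of decomposing $g_a(X)$ into Dickson polynomials and comparing leading coefficients. The logarithm in \cite{DZ} comes from counting critical values. We avoid this count by working with Laurent expansions at infinity. For polynomials of even degree we look for rational branches at infinity, in the spirit of the local proofs of the Carlitz--Wan conjecture \cite{CF,DXZ}. We do not enlarge the range $n\le q^{1/4}$; see Remark~\ref{range}.

Section~\ref{sec:back} collects the facts we need about exceptional polynomials and their expansions. Sections~\ref{sec:one} and \ref{sec:two} contain the proofs of Theorems~\ref{one} and \ref{two}, and in Section~\ref{sec:main} we deduce Theorems~\ref{main} and \ref{class}.


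\section{Background material}\label{sec:back}

From now on $q=2^k$. We put
\[
z:=\frac1X\qquad\text{and}\qquad y:=\frac1{X+1}=\frac z{1+z},
\]
and regard $\F_q[X]$ as a subring of $\F_q((z))$. The symbol $O(z^j)$ denotes an element of $z^j\F_q[[z]]$. Derivatives are taken with respect to $X$, so the derivative of $O(z^j)$ is $O(z^{j+1})$. A polynomial is \emph{odd} if it lies in $X\F_q[X^2]$. We write $\omega$ for a primitive cube root of unity in $\overline{\F}_q$.

\subsection{Internal nuclei and permutation polynomials}

The following is a small variant of \cite[Lemma~2.2]{DZ}.

\begin{lemma}\label{nuc}
Let $f(X)\in\F_q[X]$ satisfy $1<\deg(f)<q$. Then $(0:1:0)$ is an internal nucleus of $\cS_f$. The point $(1:0:0)$ is one if and only if $f(X)$ permutes $\F_q$, and $(a:f(a):1)$ is one if and only if $g_a(X)$ permutes $\F_q$ and $g_a(0)=0$.
\end{lemma}

\begin{proof}
The claims about the infinite points are clear. The lines joining $(a:f(a):1)$ to the other points of $\cS_f$ have slopes $\infty$, $0$, and $g_a(c)$ with $c\in\F_q^*$. So this point is an internal nucleus if and only if $g_a(X)$ permutes $\F_q^*$. In that case $g_a(0)=0$, since $\sum_{c\in\F_q}g_a(c)=0$ (as $\deg(g_a)<q-1$) and $\sum_{c\in\F_q^*}c=0$ (as $q>2$).
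\end{proof}

\subsection{Dickson polynomials}

For odd $t>0$ and $b\in\F_q$, the Dickson polynomial $D_t(X,b)$ is defined by $D_t(Y+b/Y,b)=Y^t+b^t/Y^t$. It is monic and odd of degree $t$, and it satisfies $D_t(X,0)=X^t$ and $D_t(\lambda X,\lambda^2b)=\lambda^tD_t(X,b)$. For $b\ne0$, it permutes $\F_q$ if and only if $\gcd(t,q^2-1)=1$ \cite[Thm.~3.2]{LMT}. We will use the identities
\begin{gather*}
D_5(X,1)=X(X^2+X+1)^2,\qquad XD_5(X,\beta^2)=(X+\beta)^6+\beta^6,\\
f_6(X)=X\bigl(D_5(X+1,1)+1\bigr),\qquad f_{12}(X)=XD_{11}(X,1).
\end{gather*}
Define
\[
\theta(u):=1+u+u^2+u^4+u^8+\cdots\in\F_2[[u]].
\]
Then $\theta(u)+1$ is additive and $\theta(u)^2+\theta(u)=u$. Hence $Y:=X\theta(bz^2)$ satisfies $Y+b/Y=X$, so that
\begin{equation}\label{dick}
D_t(X,b)=X^t\,\theta(bz^2)^t\,(1+b^tY^{-2t}).
\end{equation}
We also record that
\begin{equation}\label{thetay}
\theta(y)=1+z+z^3+z^4+z^5+O(z^7).
\end{equation}

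\subsection{Exceptional polynomials, I: known results}

\begin{defn}\label{EP}
A nonconstant $T(X)\in\F_q[X]$ is \emph{exceptional} if every absolutely irreducible factor of $T(X_1)-T(X_2)$ in $\F_q[X_1,X_2]$ is a constant multiple of $X_1-X_2$. We write $\cE$ for the set of monic exceptional polynomials of odd degree.
\end{defn}

\begin{lemma}\label{known}
The following hold in $\F_q[X]$.
\begin{enumerate}
\item Exceptional polynomials permute $\F_q$.
\item A polynomial of degree at most $q^{1/4}$ which permutes $\F_q$ is exceptional.
\item A composition of polynomials is exceptional if and only if each of them is exceptional.
\item An indecomposable exceptional polynomial of odd degree $t>1$ is equivalent to $D_t(X,b)$ for some $b\in\F_q$, where $t$ is prime, and $b=0$ if $t=3$.
\end{enumerate}
\end{lemma}

\begin{rmk}
These statements are collected in \cite[\S2.7]{DZ}, where (3) is proved. Proofs of (1), (2) and (4) are in \cite[Thm.~5]{Cohen}, \cite{Fan} and \cite[Appendix]{Muller}, respectively. None of them needs the classification of finite simple groups. We use (1) and (3) without further mention.
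\end{rmk}

\subsection{Exceptional polynomials, II: odd degree}

\begin{lemma}\label{str}
Let $T\in\cE$ have degree $N$.
\begin{enumerate}
\item If $T$ is not odd then $T=A(U+c)$ with $c\in\F_q^*$ and $A,U\in\cE$, where $U$ is odd and $A$ has no term of degree $\deg(A)-1$. The highest even-degree term of $T$ is $cX^{N-\deg(U)}$.
\item Suppose that $T/X^N=1+cz^j+O(z^{j+1})$ with $j>0$ and $c\ne0$. Then $j\in\{s,2s\}$ for an odd integer $s$ such that $T\in\F_q[X^s]$ and $X^s$ permutes $\F_q$. If $j=2s$ then $T=A(D_t(X^s,c))$ for some prime $t\ge5$ and some $A\in\cE$, which is odd if $T$ is, and
\[
T/X^N=\theta(cz^{2s})^{N/s}+O(z^{5s}).
\]
\item If $T/X^N$ has a $z^3$ term but no $z$ term then $T\in\F_q[X^3]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{known}(4) and the scaling identity for Dickson polynomials, we can write
\[
T=(X+c_r)\circ D_{t_r}(X,b_r)\circ\dots\circ(X+c_1)\circ D_{t_1}(X,b_1)\circ(X+c_0),
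\]
where $r\ge0$, each $t_i$ is an odd prime, and $b_i=0$ if $t_i=3$. If every $c_i$ is zero then $T$ is odd. Otherwise take the least $i$ with $c_i\ne0$, and let $A$ and $U$ be the compositions of the factors to the left and to the right of $X+c_i$. Then $U$ is odd. Also $A$ is either $X$ or a polynomial in $D_{t_{i+1}}(X,b_{i+1})$, so it has no term of degree $d-1$, where $d:=\deg(A)$. Thus $T$ differs from $U^d+c_iU^{d-1}$ by terms of degree at most $(d-2)\deg(U)$. Since $U^d$ is odd, this proves (1), and shows that $T$ is odd only if every $c_i$ is zero.

For (2), consider the first nonzero member of $c_0,b_1,c_1,b_2,\dots$. The factors to its right compose to $X^s$ with $s$ odd. If this member is some $c_i$ then $j=s$ by the previous paragraph. If it is some $b_i$ then $T=A(D)$ with $D=D_{t_i}(X^s,b_i)$ and $t_i\ge5$. Then $T=D^{\deg(A)}(1+O(z^{5s}))$, so \eqref{dick} gives the stated expansion, with $j=2s$ and $c=b_i$.

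In (3) we have $j\in\{2,3\}$, and the expansion in (2) excludes $j=2$.
\end{proof}

For odd $T\in\cE$ of degree $N$, define $\psi_T(z)\in1+z\F_q[z]$ by
\[
T(X)=X^N\psi_T(z)^2.
\]

\begin{lemma}\label{psi}
Let $T\in\cE$ be odd of degree $N$, with $T\ne X^N$, and let $\beta z^s$ be the lowest nonconstant term of $\psi_T$.
\begin{enumerate}
\item The integer $s$ divides $N$, the quotient $N/s$ has a prime factor at least $5$, and $\psi_T\in\F_q[z^s]$. Moreover $\psi_T=\theta(\beta z^s)^{N/s}+O(z^{5s})$. If $T'(0)\ne0$ then $s=1$.
\item If $s=1$ then there is $\gamma_T\in\F_q$ such that
\[
\psi_T=\theta(\beta z)^N(1+\gamma_Tz^5)+O(z^7).
\]
If $k$ is even then $\gamma_T=0$. If $\gamma_T=\beta^5$ then $T=A(D_5(X,\beta^2))$ for an odd $A\in\cE$ such that either $A=X$ or $A'(0)=0$.
\item If $s=1$, and $h(X):=X^m\psi_T(z)$ for some integer $m$, then
\[
h(X+\beta)/X^m=(1+\beta z)^{m+N}\bigl(1+\beta^3z^3+(\beta^5+\gamma_T)z^5\bigr)+O(z^6).
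\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{str}(2) we have $T=A(D_t(X^s,\beta^2))$ with $A$ odd and $t\ge5$ prime. This gives all of (1) except the expansion, which follows from (2) applied to $A(D_t(X,\beta^2))$. So let $s=1$, and put $D:=D_t(X,\beta^2)$. By \eqref{dick},
\[
\psi_T(z)=\theta(\beta z)^N\,(1+\beta^tY^{-t})^{N/t}\,\psi_A(1/D),
\]
where both $Y^{-t}$ and $1/D$ are $z^t+O(z^{t+2})$. This is the expansion in (2). Here $\gamma_T=0$ if $t\ge7$, while if $t=5$ then $\gamma_T+\beta^5$ is the linear coefficient of $\psi_A$. If $k$ is even then $5\mid q^2-1$, so $t\ne5$. If $\gamma_T=\beta^5$ then $t=5$ and $\psi_A$ has no linear term, so by (1) either $A=X$ or $A'(0)=0$. Finally, (3) follows from (2), because $h(X+\beta)/X^m=(1+\beta z)^m\psi_T(z/(1+\beta z))$ and \eqref{thetay} gives $\theta(y)=(1+z)(1+z^3+z^5)+O(z^6)$.
\end{proof}

\subsection{Exceptional polynomials, III: even degree}

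\begin{lemma}\label{even}
Let $E(X)=X^e\sum_{i\ge0}c_iz^i$ be a monic exceptional polynomial of even degree $e$, with $E\ne X^e$. Let $j$ be the least positive integer with $c_j\ne0$.
\begin{enumerate}
\item If $j$ is odd then $c_j$ is not a $j$-th power in $\F_q$. In particular $j\ne1$.
\item If $j\equiv2\pmod4$, and $c_i=0$ for all odd $i<2j$, then $E\in\F_q[X^2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that $E(x_1)\ne E(x_2)$ for distinct $x_1,x_2\in\F_q((z))$ with $x_1\notin\F_q$. Otherwise $\F_q(x_1,x_2)$ would be the function field of an irreducible factor of $E(X_1)-E(X_2)$ not proportional to $X_1-X_2$. This factor would be absolutely irreducible, since $\F_q$ is algebraically closed in $\F_q((z))$. Thus
\begin{equation}\label{branch}
\frac{E(x+x\tau)+E(x)}{x^e}=\sum_i c_ix^{-i}\bigl((1+\tau)^{e-i}+1\bigr)
\end{equation}
is nonzero whenever $x,\tau\in\F_q((z))$ satisfy $x\notin\F_q$ and $\tau\ne0$.

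Suppose that $j$ is odd and $c_j=\beta^j$ with $\beta\in\F_q$. Let $S$ be the largest power of $2$ dividing $e$, and put $x=\beta z^{1-S}$ and $\tau=z^j\sigma$. Then \eqref{branch} is $z^{jS}$ times an element of $\F_q[z,\sigma]$ which is congruent to $\sigma^S+\sigma$ modulo $z$. By Hensel's lemma the simple root $\sigma=1$ lifts to a root in $\F_q[[z]]$. This contradiction proves (1).

For (2), put $x=1/z$, so that \eqref{branch} is $\tau(C_1+C_2\tau+\cdots)$ with $C_\ell=\sum_i\binom{e-i}{\ell}c_iz^i$. One of $e$ and $e-j$ is congruent to $2$ modulo $4$, so $C_2$ has $z$-adic order at most $j$. If $E\notin\F_q[X^2]$ then $C_1$ is nonzero and has order greater than $2j$. Then Hensel's lemma gives a root $\tau\in\F_q[[z]]$ of $C_1+C_2\tau+\cdots$, and this root is nonzero, which is again a contradiction.
\end{proof}


\section{Proof of Theorem~\ref{one}}\label{sec:one}

Of the two polynomials $g(X)$ and $Xg(X)$, let $T$ be the one of odd degree $N$, and let $E=X^{\pm1}T$ be the one of even degree $2m=N\pm1$. We may assume that $T\ne X^N$. Let $c$, $j$ and $s$ be as in Lemma~\ref{str}(2). Since $X^s$ permutes $\F_q$, every element of $\F_q$ is an $s$-th power.

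We have $E/X^{2m}=T/X^N$, so Lemma~\ref{even}(1) excludes $j=s$. Hence $j=2s$, and by Lemma~\ref{str}(2) the series $T/X^N$ has no term $z^i$ with $i$ odd and $i<5s$. Now Lemma~\ref{even}(2) gives $E\in\F_q[X^2]$. Thus $T$ is odd and $E=h^2$, where
\[
h(X):=X^m\psi_T(z)=X^m\bigl(1+\beta z^s+O(z^{s+1})\bigr),\qquad\beta^2=c.
\]
The polynomial $h$ is exceptional, so $m$ is odd by Lemma~\ref{even}(1). Applying Lemma~\ref{str}(2) to $h$ shows that $s\mid m$. Since $s$ also divides $N=2m\mp1$, we get $s=1$. After replacing $T(X)$ by $\beta^{-N}T(\beta X)$, we may assume that $\beta=1$.

By Lemma~\ref{psi}(3),
\[
h(X+1)/X^m=(1+z)^{m+N}\bigl(1+z^3+(1+\gamma_T)z^5\bigr)+O(z^6).
\]
As $m+N$ is even, this has a $z^3$ term but no $z$ term, so $h(X+1)\in\F_q[X^3]$ by Lemma~\ref{str}(3). Therefore the coefficients of $z^2$ and $z^5$ vanish, which gives first $4\mid m+N$ and then $\gamma_T=1$. By Lemma~\ref{psi}(2) we have $T=A(X(X^2+X+1)^2)$, where $A$ is odd and either $A=X$ or $A'(0)=0$.

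Let $\mu\ge1$ be the multiplicity of $0$ as a root of $A$. Then $E$ vanishes to order $\mu\pm1$ at $0$, and to order $2\mu$ at $1+\omega$. These orders agree, since $E(X+1)\in\F_q[X^3]$. Hence the sign is positive and $\mu=1$. So $A=X$ and $g=T=D_5(X,1)$. \qed


\section{Proof of Theorem~\ref{two}}\label{sec:two}

We first solve two functional equations in odd polynomials.

\begin{lemma}\label{pair}
Let $A,B\in\cE$ be odd polynomials of the same degree $N$.
\begin{enumerate}
\item If $XA(X)+(X+1)B(X+1)$ is constant, then $A$ is either $X^N$ with $N+1$ a power of $2$, or $D_5(X,b)$ with $b\in\F_q$, or $D_{11}(X,1)$.
\item If $N>1$ and $A(X)/X=B(X+1)/(X+1)$, then $A=D_5(X,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two cases together. In case (1) the constant is $A(1)$, which is nonzero since $A$ permutes $\F_q$ and fixes $0$. In case (2) we have $A'(0)=B(1)\ne0$ and $B'(0)=A(1)\ne0$, so both $\psi_A$ and $\psi_B$ have linear terms. Put $m:=(N+1)/2$ in case (1) and $m:=(N-1)/2$ in case (2), and define polynomials $h_A:=X^m\psi_A(z)$ and $h_B:=X^m\psi_B(z)$. Taking square roots in the hypothesis gives $h_A(X)+h_B(X+1)=\kappa\in\F_q$, or equivalently
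\begin{equation}\label{key}
\psi_A(z)=(1+z)^m\psi_B(y)+\kappa z^m,
\end{equation}
where $\kappa\ne0$ in case (1) and $\kappa=0$ in case (2).

\emph{Suppose that $m$ is odd.} In case (1) we have $N\equiv1\pmod4$, and the conclusion holds if $N\in\{1,5\}$ by Lemma~\ref{str}(2). We set these two possibilities aside and derive a contradiction. Let $\alpha$ and $\beta$ be the linear coefficients of $\psi_A$ and $\psi_B$. By \eqref{key} we have $\alpha+\beta=1$, so $N$ has a prime factor at least $5$. Thus $m\ge7$ in case (1). In both cases it follows from $h_A(X+\alpha)+h_B(X+\beta)=\kappa$ that
\begin{equation}\label{centre}
h_A(X+\alpha)/X^m=h_B(X+\beta)/X^m+O(z^6).
\end{equation}

If $\alpha\beta\ne0$, expand both sides by Lemma~\ref{psi}(3). The coefficients of $z^2$ give $4\mid m+N$, and those of $z^3$ give $\alpha^3=\beta^3$. Since $\alpha\ne\beta$, this forces $k$ to be even, so that $\gamma_A=\gamma_B=0$. Now the coefficients of $z^5$ give $\alpha^5=\beta^5$, whence $\alpha=\beta$, a contradiction.

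If $\alpha\beta=0$ then we are in case (1), and by symmetry we may assume that $\alpha=1$ and $\beta=0$. Then \eqref{centre} reads
\[
\psi_B(z)=(1+z)^{m+N}\bigl(1+z^3+(1+\gamma_A)z^5\bigr)+O(z^6).
\]
The lowest nonconstant term of $\psi_B$ has odd degree, so it is $z^3$, and $4\mid m+N$. By Lemma~\ref{psi}(1) we have $3\mid N$ and $\psi_B\in\F_q[z^3]$, so that $\gamma_A=1$. Thus $D_5(X,1)$ divides $A$, so $h_A(0)=h_A(1+\omega)=0$, and hence $h_B(1)=h_B(\omega)=\kappa\ne0$. But $h_B(\omega)=\omega^mh_B(1)$, and $3\nmid m$ because $3\mid 2m-1$. This is a contradiction.

\emph{Suppose that $m$ is even.} If $\psi_A=\psi_B=1$ then we are in case (1), and \eqref{key} shows that $m$ is a power of $2$, as desired. Otherwise let $s$ be the least degree of a nonconstant term of either $\psi_A$ or $\psi_B$. Then $s$ is odd and $N=rs$ with $r\ge5$, so in case (1) we have $m>s+1$. By \eqref{key}, the coefficients of $z^s$ in $\psi_A$ and $\psi_B$ have a common value $\beta\ne0$. Hence Lemma~\ref{psi}(1) yields
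\begin{equation}\label{rho}
(1+z)^m\rho^r=1+\kappa\,O(z^m)+O(z^{5s}),\qquad\text{where }\rho:=\frac{\theta(\beta y^s)}{\theta(\beta z^s)}.
\end{equation}
Since $\rho=1+\beta z^{s+1}+O(z^{s+2})$, we conclude that $\beta=1$ and that $S:=s+1$ is the largest power of $2$ dividing $m$.

Assume that $s\ge3$, so that we are in case (1). If $r=5$ then $2S$ divides $2m=5S-4$, so $S=4$ and $m=8$, contrary to the maximality of $S$. Thus $r\ge7$, and both $m$ and $5s$ exceed $3s+1$. From $y^s=z^s(1+z)/(1+z^{s+1})$ we obtain
\[
y^s+z^s=z^{s+1}+z^{2s+1}+z^{2s+2}+O(z^{3s+2}),
\]
so that $\theta(y^s)+\theta(z^s)=z^{s+1}+z^{2s+1}+O(z^{3s+2})$. As $1/\theta(z^s)=1+z^s+O(z^{3s})$, it follows that
\[
\rho=1+z^S+z^{3s+1}+O(z^{3s+2}).
\]
Now $(1+z)^m\in\F_2[z^S]$, and $S\ge4$ does not divide $3s+1=3S-2$. So the coefficient of $z^{3s+1}$ in $(1+z)^m\rho^r$ is $1$, contradicting \eqref{rho}.

Therefore $s=1$ and $m\equiv2\pmod4$. In case (1) we have $m\ge6$, and if $m=6$ then $N=11$ and $A=D_{11}(X,1)$. So we may assume that $\kappa z^m=O(z^7)$. By \eqref{thetay},
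\[
\rho=1+z^2+z^4+O(z^7)=\frac{1+z^6}{(1+z)^2}+O(z^7).
\]
Thus \eqref{key} and Lemma~\ref{psi}(2) give
\[
1+\gamma_Az^5=(1+z)^{m-2N}(1+z^6)\bigl(1+\gamma_B(z^5+z^6)\bigr)+O(z^7).
\]
Since $4\mid m-2N$, the coefficients of $z^6$ and $z^5$ show that $\gamma_A=\gamma_B=1$. By Lemma~\ref{psi}(2), the polynomial $X^2+X+1$ divides both $A(X)$ and $B(X+1)$. This is impossible in case (1), where the constant is nonzero. In case (2) we have $A'(0)\ne0$, so Lemma~\ref{psi}(2) gives $A=D_5(X,1)$.
\end{proof}

We will also need a formula for logarithmic derivatives. Let $A$ and $R$ be monic polynomials of odd degree, and let $A_\ev$ be the sum of the even-degree terms of $A$. Since $XA'=A+A_\ev$, we have
\begin{equation}\label{dlog}
\frac{(A(R))'}{A(R)}=\frac{R'}R+\frac{R'}R\cdot\frac{A_\ev(R)}{A(R)}.
\end{equation}
The last summand is zero if $A$ is odd. Otherwise its leading term is $\gamma z^{1+t\deg(R)}$, where $\gamma X^{\deg(A)-t}$ is the leading term of $A_\ev$. In particular, this summand is $O(z^{1+3\deg(R)})$ if $A$ has no term of degree $\deg(A)-1$.

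\begin{proof}[Proof of Theorem~\ref{two}]
If $n$ is odd then $g_0$ and $g_1$ have even degree $n-1$, and their coefficients of $X^{n-2}$ differ by $1$, contrary to Lemma~\ref{even}(1). So $n$ is even and $g_0,g_1\in\cE$. We have
\begin{equation}\label{basic}
Xg_0(X)+(X+1)g_1(X+1)=f(1),
\end{equation}
and differentiating gives $(g_0)_\ev(X)=(g_1)_\ev(X+1)=f'(X)$. If $f'=0$ then $g_0$ and $g_1$ are odd, and Lemma~\ref{pair}(1) completes the proof. We now assume that $f'\ne0$, and show that $f=f_6$.

Let $cX^{n-1-\delta}$ be the leading term of $f'$. By Lemma~\ref{str}(1),
\[
g_0=A(U+c)\qquad\text{and}\qquad g_1=B(V+c),
\]
where $U,V\in\cE$ are odd of degree $\delta$, and $A,B\in\cE$ have degree $r:=(n-1)/\delta$ and no term of degree $r-1$. Here $r\ge3$, since $r=1$ would give $g_0(0)=c$. Put
\[
R_0:=U(X)+c,\quad R_1:=V(X+1)+c,\quad F_0:=XR_0,\quad F_1:=(X+1)R_1,
\]
so that $F_0'=F_1'=c$.

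\emph{Step 1: $F_0=F_1$.} The logarithmic derivatives of $f=XA(R_0)$ and $f+f(1)=(X+1)B(R_1)$ differ by $O(z^{n+1})$, and $n>3\delta$. So \eqref{dlog} gives $c/F_0+c/F_1=O(z^{1+3\delta})$, whence $F_0+F_1=O(z^{\delta-1})$. This proves the claim if $\delta>1$.

Now let $\delta=1$. Then $F_0+F_1$ is the constant $d:=1+c$. Assume that $d\ne0$, so that $d\notin\F_2$. Substituting $X+c$ for $X$ in \eqref{basic} shows that $(X+c)A(X)+(X+d)B(X+1)$ is constant; this condition is symmetric in $A$ and $B$, via $X\mapsto X+1$. Write $A/X^r=\sum a_iz^i$ and $B/X^r=\sum b_iz^i$, so that $a_1=b_1=0$. Since $(1+dz)(1+z)=1+cz+dz^2$, we obtain
\[
\sum a_iz^i=\Bigl(1+\frac{dz^2}{1+cz}\Bigr)(1+z)^{r-1}\sum b_iy^i+O(z^{r+1}).
\]
Write $(1+z)^{r-1}=1+\nu z^2+\epsilon z^4+\cdots$ with $\nu,\epsilon\in\F_2$. Then
\[
a_2=b_2+d+\nu\qquad\text{and}\qquad a_3=b_3+cd.
\]
By symmetry we may assume that $a_3\ne0$. Then $A\in\F_q[X^3]$ by Lemma~\ref{str}(3), so $a_2=a_4=0$ and $X^3$ permutes $\F_q$. Thus $b_2=d+\nu\notin\F_2$. Applying Lemma~\ref{str}(2) to $B$ gives $r\ge5$, $b_3=0$, and $b_4=(1+\nu)b_2^2$. Comparing coefficients of $z^4$ now yields
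\[
0=c^2d+d\nu+\epsilon+(d+\nu)b_2+b_2+b_4=b_2^3+\nu+\epsilon.
\]
So $b_2^3\in\F_2$, and hence $b_2\in\F_2$ because cubing is injective on $\F_q$. This contradiction proves the claim.

\emph{Step 2: normalization.} Write $F:=F_0=F_1$. Then $R_0(1)=R_1(0)=0$, while $R_0(0)=R_1(1)=c$. We add the constant $A(0)$ to both $A$ and $B$. Now $A(0)=0$, the polynomial $g_0$ differs from $A(R_0)$ by a constant, and $XA(R_0)+(X+1)B(R_1)$ is still constant. Evaluating the latter at $1$ shows that it is zero, and then evaluating at $0$ gives $B(0)=0$. Dividing by $F$, we obtain the polynomial identity
\begin{equation}\label{quot}
A(R_0)/R_0=B(R_1)/R_1.
\end{equation}
Its values at $1$ and $0$ give $A'(0)=B(c)/c\ne0$ and $B'(0)=A(c)/c\ne0$.

\emph{Step 3: $A$ and $B$ are odd.} Suppose not. Taking logarithmic derivatives in \eqref{quot} and using \eqref{dlog}, we see that $A_\ev$ and $B_\ev$ have the same leading term $\gamma X^{r-t}$, where $\gamma\ne0$ and $t>1$. By Lemma~\ref{str}(1),
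\[
A=A_1(U_1+\gamma)\qquad\text{and}\qquad B=B_1(V_1+\gamma),
\]
where $U_1,V_1\in\cE$ are odd of degree $t$, and $A_1,B_1\in\cE$ have no term of degree $r/t-1$. Since $A'(0)\ne0$ we have $U_1'(0)\ne0$, so $t\ge5$ by Lemma~\ref{psi}(1). Put $W_0:=U_1(R_0)+\gamma$ and $W_1:=V_1(R_1)+\gamma$, so that
\begin{equation}\label{W}
XA_1(W_0)=(X+1)B_1(W_1).
\end{equation}
By \eqref{dlog} and \eqref{W}, the polynomial $P:=X(X+1)W_0W_1$ satisfies $P'/P=O(z^{1+3t\delta})$. Since $\deg(P)=2+2t\delta\le3t\delta$, we get $P'=0$, so $P$ is a square.

Every root of the derivative of an odd polynomial is a root of that polynomial. Hence $U_1+\gamma$ has $t$ distinct roots $\xi\in\overline{\F}_q$, and $R_0+\xi$ is squarefree whenever $\xi\ne c$. So $W_0$ has at least $t-1\ge4$ simple roots. Since $P$ is a square, at least two of them are roots of $W_1$. By \eqref{W}, the polynomial $A_1(0)X+B_1(0)(X+1)$ vanishes at both of these, so $A_1(0)=0$. But also $A_1(\gamma)=A(0)=0$, which is impossible since $A_1$ permutes $\F_q$.

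\emph{Step 4: $\delta=1$.} Suppose that $\delta\ge3$, and put $m:=(r-1)/2$. Since $R_0/R_1=1+z$, the square root of \eqref{quot} gives
\[
(1+z)^m\,\psi_A(X/F)=\psi_B((X+1)/F).
\]
Both $X/F$ and $(X+1)/F$ have leading term $z^\delta$. So the coefficient of $z$ shows that $m$ is even, and then the coefficient of $z^\delta$ shows that $\psi_A$ and $\psi_B$ have the same linear coefficient $\beta$. Here $\beta\ne0$ because $A'(0)\ne0$. Put $\theta_0:=\theta(\beta X/F)$ and $\theta_1:=\theta(\beta(X+1)/F)$. By Lemma~\ref{psi}(1) we have $(1+z)^m\theta_0^r=\theta_1^r+O(z^{5\delta})$, and taking logarithmic derivatives gives
\[
\frac{\beta(F+cX)}{F^2\theta_0}=\frac{\beta(F+cX+c)}{F^2\theta_1}+O(z^{5\delta+1}).
\]
Thus $(F+cX)(\theta_0+\theta_1)=c\theta_0+O(z^{3\delta-1})$. Since $\theta_0+\theta_1=\beta/F+\beta^2/F^2+\beta^4/F^4+\cdots$, it follows that
\[
\beta+\frac{\beta cX}F+\frac{\beta^2}F=c+\frac{\beta cX}F+O(z^{2\delta}).
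\]
This is impossible, as $\beta^2/F$ has order $\delta+1$ and $0<\delta+1<2\delta$.

So $\delta=1$, and Step 1 gives $c=1$, $R_0=X+1$ and $R_1=X$. By \eqref{quot} and Lemma~\ref{pair}(2) we have $A=D_5(X,1)$. Since $g_0(0)=0$, we conclude that $g_0=D_5(X+1,1)+1$, so that $f=f_6$.
\end{proof}


\section{Proofs of Theorems~\ref{main} and \ref{class}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{class}]
We begin with two consequences of Lemmas~\ref{nuc} and \ref{known}(2), together with Theorems~\ref{one} and \ref{two}. Recall that $XD_5(X,b)$ is equivalent to $X^6$.
\begin{itemize}
\item[(a)] If $(1:0:0)$ and some finite point are internal nuclei of $\cS_f$, then $f$ is equivalent to $X^n$.
\item[(b)] If the points with distinct abscissas $a,a'\in\F_q$ are internal nuclei, then the monic scalar multiple of $f(a+(a+a')X)+f(a)$ is one of the polynomials listed in Theorem~\ref{two}.
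\end{itemize}
Hence if $\cS_f$ has at least three internal nuclei then, up to equivalence, either $f=X^n$, or else $f\in\{f_6,f_{12}\}$ and the points with abscissas $0$ and $1$ are internal nuclei. Neither $f_6$ nor $f_{12}$ is equivalent to a monomial, since $f_6\notin\F_q[X^2]$ and $f_{12}\notin\F_q[X^4]$. It remains to find the internal nuclei in each case.

If $f=X^n$ with $n=2^\ell$, then $f$ permutes $\F_q$ and $g_a=X^{n-1}$ for every $a$. So $\cS_f$ is a hyperoval if $\gcd(k,\ell)=1$, and otherwise it has no finite internal nucleus. If $f=X^6$ then $g_a=D_5(X,a^2)$. So $\cS_f$ is a hyperoval if $k$ is odd, and otherwise only $(0:1:0)$ and $(0:0:1)$ can be internal nuclei.

If $f=X^n$ for any other $n$, then by (b) there is at most one finite internal nucleus. It can only be $(0:0:1)$, since for each $\lambda\in\F_q^*$ the map $(x_1:x_2:x_3)\mapsto(\lambda x_1:\lambda^nx_2:x_3)$ preserves $\cS_f$. By Lemma~\ref{nuc}, the points $(1:0:0)$ and $(0:0:1)$ are both internal nuclei if and only if $\gcd(n(n-1),q-1)=1$.

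Finally, let $f$ be $f_6$ or $f_{12}$. One checks that $f(X+1)=f(X)+1$, so that $g_0=g_1$. This polynomial is $D_5(X+1,1)+1$ or $D_{11}(X,1)$, respectively, and it vanishes at $0$. So $(0:0:1)$ and $(1:1:1)$ are internal nuclei if and only if $k$ is odd (for $f_6$) or $5\nmid k$ (for $f_{12}$). Suppose that this holds. Then $(1:0:0)$ is not an internal nucleus, by (a). If the point with abscissa $a\ne0$ is an internal nucleus, then (b) gives $a^{-n}f(aX)=f(X)$, and comparing the second-highest terms yields $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (1) holds then $\cS_f$ has at least four internal nuclei, counting $(0:1:0)$, so Theorem~\ref{class} gives (3). The same theorem shows that (3) implies (2), and (2) implies (1) by definition.
\end{proof}

\begin{rmk}\label{range}
Apart from the inequality $n<q$, the hypothesis $n\le q^{1/4}$ enters only through Lemma~\ref{known}(2). So any improvement of that lemma in characteristic $2$ extends Theorems~\ref{main} and \ref{class} to the same range. Some hypothesis is necessary. If $H$ is an additive subgroup of index $2$ in $\F_q$, then
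\[
\{(x:x^2:1):x\in H\}\cup\{(1:\lambda:0):\lambda\in\F_q\setminus H\}\cup\{(1:0:0),(0:1:0)\}
\]
is not a hyperoval, although its $q/2$ finite points are internal nuclei (compare \cite{BK}). Also, for odd $k$, Glynn \cite{Glynn} showed that $X^n$ yields a hyperoval when $n=3\sqrt{2q}+4$. So the exponent $1/4$ in Theorem~\ref{main} cannot be raised above $1/2$. We do not know the best exponent.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BK} A. Bichara and G. Korchm\'aros, \emph{Note on $(q+2)$-sets in a Galois plane of order $q$}, Ann. Discrete Math. \textbf{14} (1982), 117--121.

\bibitem{CS} F. Caullery and K.-U. Schmidt, \emph{On the classification of hyperovals}, Adv. Math. \textbf{283} (2015), 195--203.

\bibitem{Cohen} S. D. Cohen, \emph{The distribution of polynomials over finite fields}, Acta Arith. \textbf{17} (1970), 255--271.

\bibitem{CF} S. D. Cohen and M. D. Fried, \emph{Lenstra's proof of the Carlitz--Wan conjecture on exceptional polynomials: an elementary version}, Finite Fields Appl. \textbf{1} (1995), 372--375.

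\bibitem{DXZ} Z. Ding, W. Xiong and Q. Zhang, \emph{Exceptional extensions of local fields and the Carlitz--Wan conjecture}, arXiv:2505.12877.

\bibitem{DZ} Z. Ding and M. E. Zieve, \emph{Determination of hyperovals by lines through a few points}, arXiv:2309.10866.

\bibitem{Fan} X. Fan, \emph{The Weil bound and non-exceptional permutation polynomials over finite fields}, arXiv:1811.12631 (2018).

\bibitem{Glynn} D. G. Glynn, \emph{Two new sequences of ovals in finite Desarguesian planes of even order}, in: Combinatorial Mathematics X, Lecture Notes in Math. \textbf{1036}, Springer, 1983, 217--229.

\bibitem{HM} F. Hernando and G. McGuire, \emph{Proof of a conjecture of Segre and Bartocci on monomial hyperovals in projective planes}, Des. Codes Cryptogr. \textbf{65} (2012), 275--289.

\bibitem{LMT} R. Lidl, G. L. Mullen and G. Turnwald, \emph{Dickson Polynomials}, Longman, 1993.

\bibitem{Muller} P. M\"uller, \emph{A Weil-bound free proof of Schur's conjecture}, Finite Fields Appl. \textbf{3} (1997), 25--32.

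\bibitem{Segre1} B. Segre, \emph{Sui $k$-archi nei piani finiti di caratteristica due}, Rev. Math. Pures Appl. \textbf{2} (1957), 289--300.

\bibitem{Segre2} B. Segre, \emph{Ovali e curve $\sigma$ nei piani di Galois di caratteristica due}, Atti Accad. Naz. Lincei Rend. (8) \textbf{32} (1962), 785--790.

\bibitem{Z} M. E. Zieve, \emph{Planar functions and perfect nonlinear monomials over finite fields}, Des. Codes Cryptogr. \textbf{75} (2015), 71--80.

\end{thebibliography}

\end{document}
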